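\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=0.9in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\theoremstyle{definition}
\newtheorem{hypothesis}[thm]{Hypothesis}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\spn}{span}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\FB}{F\mathcal{B}}

\begin{document}

\title{Dixmier traces and wavelets for higher-rank graphs: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Farsi, Gillaspy, Julien, Kang and Packer attached Pearson--Bellissard spectral triples to the infinite path space of a finite, strongly connected higher-rank graph. They found the dimension and the Dixmier trace of these triples, and showed that the eigenspaces of the Laplace--Beltrami operators refine a wavelet decomposition. We give a short proof of these results in their full generality. The dimension, Connes measurability and the integral formula all come from one telescoping sum, with no Jordan forms and no Tauberian theorem. The statement about wavelets comes from the covariance identity on a cylinder set. We also obtain a closed formula for the total Dixmier trace, and show that irreducibility cannot be omitted when identifying the Dixmier measure with the Perron--Frobenius measure.
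\end{abstract}

\noindent\textit{2010 Mathematics Subject Classification:} 46L05, 46L87, 58J42.

\tableofcontents

\section{Introduction}

An ultrametric Cantor set can be analyzed through a Dirac operator or through a wavelet basis, and each is built from its tree of balls. For the infinite path space $\Lambda^\infty$ of a higher-rank graph $\Lambda$, the two approaches were linked by Farsi, Gillaspy, Julien, Kang and Packer \cite{FGJKP}. The purpose of this paper is to prove their results by a shorter and more elementary argument.

In Connes' noncommutative geometry \cite{connes}, the Dirac operator $D$ of a spectral triple yields a dimension through its $\zeta$-function and an integral through the Dixmier trace. Pearson and Bellissard \cite{PB} constructed such triples for ultrametric Cantor sets, together with Laplace--Beltrami operators $\Delta_s$. Julien and Savinien \cite{JS} computed the dimension and the measure for stationary Bratteli diagrams with a primitive matrix, and found the eigenspaces $E_\gamma$ of $\Delta_s$. On the wavelet side, Farsi, Gillaspy, Kang and Packer \cite{FGKP} used a representation of $C^*(\Lambda)$ to write $L^2(\Lambda^\infty,M)=\mathscr V_0\oplus\bigoplus_{n\ge0}\mathcal W_n$, where $M$ is the measure of an Huef, Laca, Raeburn and Sims \cite{aHLRS}.

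Let $\Lambda$ be a finite, strongly connected $k$-graph in which each vertex receives at least two edges of each color, and let $A$ be the product of its adjacency matrices. The main results of \cite{FGJKP}, for the spectral triple with parameter $\delta\in(0,1)$, are as follows.
\begin{enumerate}
\item The $\zeta$-function has abscissa of convergence $\delta$ and blows up there \cite[Theorem 3.14]{FGJKP}. This is Theorem \ref{thm:zeta} below.
\item For continuous $f$, the operator $\pi_\tau(f)|D|^{-\delta}$ is Connes measurable. Its Dixmier trace is given by a residue and equals $\int f\,d\mu_\delta$, for a finite measure $\mu_\delta$ of full support \cite[Theorems 3.18 and 3.23]{FGJKP}. This is Theorem \ref{thm:dixmier}.
\item If $A$ is irreducible, then $\mu_\delta$ is a multiple of $M$ \cite[Theorems 3.26 and 3.28]{FGJKP}. This is Theorem \ref{thm:M}.
\item The eigenspaces $E_\gamma$ refine the wavelet decomposition \cite[Theorem 4.6]{FGJKP}; that is,
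\[
\mathscr V_0=E_{-1}\oplus E_0,\qquad \mathcal W_n=\bigoplus_{nk\le|\gamma|<(n+1)k}E_\gamma .
\]
This is Theorem \ref{thm:wavelets}.
\end{enumerate}

The proofs of (1) and (2) in \cite{FGJKP} follow the individual powers of $A$. These may oscillate, so the argument needs the Jordan form of $A$ and estimates along each residue class modulo its period. Two Tauberian-type theorems then lead from the residue to the Dixmier trace. Sharp \cite{sharp} takes a related route for mixing subshifts, using a spectral gap and the Hardy--Littlewood theorem. Our observation is that only \emph{sums} of powers matter. If $P$ is $A$ divided by its spectral radius, then every vector has the form $h+(1-P)u$ with $Ph=h$, and the second term telescopes when we sum over the powers of $P$. This gives the residue and the eigenvalue sums together, each with a bounded error (Proposition \ref{prop:main}). Statements (1)--(3) follow in a few lines each.

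The proof of (4) in \cite{FGJKP} imports the eigenspaces from \cite{JS}, expands their generators in a basis of wavelets, and compares dimensions. We instead describe $E_\gamma$ as a space of functions of mean zero. The refinement is then immediate, and a two-case computation shows that $E_\gamma$ consists of eigenvectors. Apart from standard measure theory and operator theory, our proofs use only Perron--Frobenius theory and the defining properties of Dixmier traces.

Several ingredients have a history. The splitting $h+(1-P)u$ is the finite-dimensional mean ergodic theorem. Christensen and Ivan \cite{CI} evaluated Dixmier traces directly by summing over geometrically growing blocks. The use of the Riesz representation theorem follows \cite{KS} and \cite[Remark 3.24]{FGJKP}, and the scaling relation \eqref{eq:scaling} is also used in \cite{FGJKP}. That Haar-type functions diagonalize ultrametric jump operators is due to Kozyrev and Khrennikov \cite{kozyrev,KK}; see also \cite{PB,JS,BK}. The Pearson--Bellissard form was identified as a jump form by Kigami \cite{kigami} and, for $k$-graphs, by Heo, Kang and Lim \cite{HKL}. Our contribution is the shorter argument, along with the constant in Theorem \ref{thm:M} and Example \ref{ex:reducible}.

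Section \ref{sec:background} sets up the path space, its measure and its metric. Section \ref{sec:triples} proves (1)--(3). Section \ref{sec:wavelets} proves (4), and needs only the definitions from Section \ref{sec:triples}.

\section{Path spaces of higher-rank graphs as ultrametric Cantor sets}
\label{sec:background}

\subsection{Higher-rank graphs and their Bratteli diagrams}

A \emph{$k$-graph} \cite{KP} is a countable category $\Lambda$ with a functor $d:\Lambda\to\N^k$, such that a morphism of degree $m+n$ factors in exactly one way as a morphism of degree $m$ times a morphism of degree $n$. We write $r,s$ for range and source. The morphisms of degree $0$ form the vertex set $\Lambda^0$, and those of degree $e_i$ are the \emph{edges of color $i$}. Let $A_i(v,v')$ be the number of such edges with range $v$ and source $v'$. By unique factorization, the matrices $A_1,\dots,A_k$ commute. We call $\Lambda$ \emph{finite} if it has finitely many morphisms of each degree, and \emph{strongly connected} if there is a morphism from any vertex to any other.

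\begin{hypothesis}\label{hyp}
Throughout, $\delta\in(0,1)$, and $\Lambda$ is a finite, strongly connected $k$-graph in which each vertex is the range of at least two edges of each color.
\end{hypothesis}

Let $\rho_i$ be the spectral radius of $A_i$. By \cite[Proposition 3.1 and Lemma 4.1]{aHLRS}, there is a unique $x\in(0,\infty)^{\Lambda^0}$ with $\sum_vx_v=1$ and $A_ix=\rho_ix$ for all $i$. Reading this equation at a vertex where $x$ is smallest gives $\rho_i\ge2$. Put
\[
A=A_1\cdots A_k,\qquad \rho=\rho_1\cdots\rho_k .
\]

A path in the \emph{stationary $k$-Bratteli diagram} $\mathcal B$ of $\Lambda$ is a sequence of edges $y_1y_2\cdots$ such that $s(y_n)=r(y_{n+1})$ and the color of $y_n$ is congruent to $n$ modulo $k$. Let $X$ be the set of infinite paths and $\FB$ the set of finite paths, with the vertices counted as paths of length $0$. We write $|\gamma|$ for length, and $\eta\preceq\gamma$ if $\eta$ is an initial segment of $\gamma$. The \emph{children} of $\gamma$ are its extensions by one edge; there are at least two. The \emph{cylinder} $[\gamma]\subseteq X$ consists of the infinite paths that begin with $\gamma$. The cylinders are a base of clopen sets making $X$ a Cantor set.

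Call $\lambda\in\FB$ \emph{square} if $|\lambda|=qk$ for some $q\in\N$. The paths of length $qk$ are exactly the morphisms of degree $(q,\dots,q)$, so $A^q(v,v')$ of them have range $v$ and source $v'$. The extensions of a square path $\lambda$ are the paths $\lambda\eta$ with $\eta\in\FB$ and $r(\eta)=s(\lambda)$. Every cylinder is a finite disjoint union of square cylinders, so the characteristic functions of square cylinders span the locally constant functions, which are dense in $C(X)$. Finally, a point of the infinite path space $\Lambda^\infty$ amounts to a nested sequence of morphisms of degrees $(q,\dots,q)$ \cite[Section 2]{KP}, and square cylinders form a base there too. We therefore identify $\Lambda^\infty$ with $X$.

\subsection{The measure and the ultrametric}

For $|\gamma|=qk+t$ with $0\le t<k$, put $R(\gamma)=\rho^q\rho_1\cdots\rho_t$ and
\[
M[\gamma]=\frac{x_{s(\gamma)}}{R(\gamma)},\qquad w(\gamma)=\frac{x_{s(\gamma)}}{R(\gamma)^{1/\delta}} .
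\]
Since $A_ix=\rho_ix$, the masses of the children of $\gamma$ add up to $M[\gamma]$. Thus $M$ is a Borel probability measure on $X$; it is the measure of \cite[Proposition 8.1]{aHLRS}. The definitions give
\begin{equation}\label{eq:scaling}
M[\lambda\eta]=\rho^{-q}M[\eta],\qquad w(\lambda\eta)^\delta=\rho^{-q}w(\eta)^\delta\qquad\text{when }|\lambda|=qk .
\end{equation}

The weight $w(\gamma)=M[\gamma]R(\gamma)^{1-1/\delta}$ is at most $1$, decreases strictly under extension, and tends to $0$ as $|\gamma|\to\infty$. It therefore defines an ultrametric $d_\delta$ inducing the topology of $X$: the distance between two distinct paths is the weight of their longest common initial segment, or $1$ if their ranges differ. The pairs in $[\gamma]\times[\gamma]$ at distance $w(\gamma)$ form the set
\begin{equation}\label{eq:Y}
Y_\gamma=[\gamma]^2\setminus\bigsqcup_{\gamma'\text{ child of }\gamma}[\gamma']^2 .
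\end{equation}
So $\diam[\gamma]=w(\gamma)$ exactly when $\gamma$ has at least two children. The standing hypothesis of \cite{FGJKP} is given there in two equivalent forms: as this equality for all $\gamma$, and as the condition on edges in Hypothesis \ref{hyp}.

\section{Spectral triples and their Dixmier traces}
\label{sec:triples}

\subsection{The Pearson--Bellissard construction}

A \emph{choice function} is an element $\tau=(\tau_+,\tau_-)$ of $\Upsilon=\prod_{\gamma\in\FB}Y_\gamma$. On $\mathcal H=\ell^2(\FB,\C^2)$, and for $f\in C(X)$, define
\[
\pi_\tau(f)=\bigoplus_{\gamma}\begin{pmatrix}f(\tau_+(\gamma))&0\\0&f(\tau_-(\gamma))\end{pmatrix},\qquad
D=\bigoplus_\gamma\frac1{w(\gamma)}\begin{pmatrix}0&1\\1&0\end{pmatrix}.
\]
Then $\pi_\tau$ is faithful, $D$ has compact inverse, and
\begin{equation}\label{eq:commutator}
[D,\pi_\tau(f)]=\bigoplus_\gamma\frac{f(\tau_+(\gamma))-f(\tau_-(\gamma))}{w(\gamma)}\begin{pmatrix}0&-1\\1&0\end{pmatrix}
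\end{equation}
is bounded when $f$ is Lipschitz. With the grading $\bigoplus_\gamma\operatorname{diag}(1,-1)$, this is the even spectral triple of \cite{PB}. Its \emph{$\zeta$-function} is
\[
\zeta_\delta(s)=\tfrac12\Tr|D|^{-s}=\sum_{\gamma\in\FB}w(\gamma)^s,
\]
and its \emph{dimension} is the abscissa of convergence of this series.

The ideal $\mathcal M_{1,\infty}$ consists of the compact operators whose singular values $\sigma_1\ge\sigma_2\ge\cdots$ satisfy $\sum_{j\le N}\sigma_j=O(\log N)$. We need two defining properties of the Dixmier traces $\mathcal T_\omega$ \cite[IV.2.$\beta$]{connes}. Each is a positive linear functional on $\mathcal M_{1,\infty}$. If $K\ge0$ and $(\log N)^{-1}\sum_{j\le N}\sigma_j(K)\to c$, then $\mathcal T_\omega(K)=c$. An operator $K\in\mathcal M_{1,\infty}$ is \emph{Connes measurable} if $\mathcal T_\omega(K)$ is the same for all $\omega$, and we then write $\mathcal T(K)$ for this value.

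\subsection{A telescoping sum and the $\zeta$-function}

Put $P=A/\rho$. This matrix is non-negative and fixes $x$, so it is a contraction of $\R^{\Lambda^0}$ for the norm $\|u\|=\max_v|u_v|/x_v$. Define vectors $g(s)$ and $g$ by the finite sums
\[
g_v(s)=\sum_{r(\eta)=v,\ |\eta|<k}w(\eta)^{\delta s},\qquad g=g(1).
\]
The term $\eta=v$ shows that $g_v\ge x_v^\delta\ge x_v$. Hence, entrywise,
\begin{equation}\label{eq:bounds}
x\le P^qg\le\|g\|\,x\qquad(q\in\N).
\end{equation}

\begin{lemma}\label{lem:split}
There are vectors $h$ and $u$ with $g=h+(1-P)u$ and $Ph=h$. They satisfy $\sum_{q<L}P^qg=Lh+O(1)$ as $L\to\infty$, and $h\ge x$.
\end{lemma}

\begin{proof}
If $a=Pa$ and $a=(1-P)b$, then $La=\sum_{q<L}P^qa=b-P^Lb$ is bounded in $L$, so $a=0$. By rank--nullity, the kernel and the range of $1-P$ are complementary, which gives $h$ and $u$. Now $\sum_{q<L}P^qg=Lh+u-P^Lu$. Dividing by $L$ and using \eqref{eq:bounds} gives $h\ge x$.
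\end{proof}

For a square path $\lambda$ of length $mk$, set
\[
c_\lambda=\frac{\rho^{-m}\,h_{s(\lambda)}}{\log\rho}>0 .
\]

\begin{prop}\label{prop:main}
Let $\lambda$ be a square path, and let $a_1\ge a_2\ge\cdots$ list the numbers $w(\gamma)^\delta$, for $\gamma\succeq\lambda$, with multiplicity. Then $\sum_ja_j^s<\infty$ for $s>1$, and
\[
\sum_{j}a_j^s=\frac{c_\lambda}{s-1}+O(1)\quad(s\searrow1),\qquad\quad
\sum_{j\le N}a_j=c_\lambda\log N+O(1)\quad(N\to\infty).
\]
\end{prop}

\begin{proof}
By \eqref{eq:scaling}, the list for $\lambda$ is $\rho^{-m}$ times the list for $s(\lambda)$. So we may assume that $\lambda$ is a vertex $v$. Sort the paths with range $v$ into blocks
\[
B_q=\{\gamma: r(\gamma)=v,\ qk\le|\gamma|<(q+1)k\}.
\]
A member of $B_q$ is a path of length $qk$ followed by a path of length less than $k$. With $\theta=\rho^{1-s}$, equation \eqref{eq:scaling} therefore gives
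\begin{equation}\label{eq:block}
\sum_{\gamma\in B_q}w(\gamma)^{\delta s}=\rho^{-qs}\,(A^qg(s))_v=\theta^q\,(P^qg(s))_v .
\end{equation}

\emph{The first formula.} For $s>1$, summing \eqref{eq:block} over $q$ gives the $v$-entry of $(1-\theta P)^{-1}g(s)$, and $\|(1-\theta P)^{-1}\|\le(1-\theta)^{-1}$. As $s\searrow1$ we have $g(s)=g+O(1-\theta)$, so Lemma \ref{lem:split} gives $g(s)=h+(1-\theta P)u+O(1-\theta)$. Hence
\[
(1-\theta P)^{-1}g(s)=\frac{h}{1-\theta}+O(1)=\frac{h}{(s-1)\log\rho}+O(1).
\]

\emph{The second formula.} Write $\asymp$ for equality up to factors bounded above and below by positive constants. By \eqref{eq:scaling}, $w(\gamma)^\delta\asymp\rho^{-q}$ on $B_q$. By \eqref{eq:bounds} and \eqref{eq:block}, these numbers have sum $\asymp1$, so $\#B_q\asymp\rho^q$. Thus, for $L\ge1$, the first $L$ blocks contain $N_L\asymp\rho^L$ terms. Their sum is $\Sigma_L=Lh_v+O(1)$ by Lemma \ref{lem:split}. Every term outside these blocks is $O(\rho^{-L})$, so the $N_L$ largest terms satisfy
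\[
\Sigma_L\le\sum_{j\le N_L}a_j\le\Sigma_L+N_L\,O(\rho^{-L})=\Sigma_L+O(1).
\]
For $N_L\le N<N_{L+1}$, monotonicity now gives $\sum_{j\le N}a_j=Lh_v+O(1)$, while $\log N=L\log\rho+O(1)$.
\end{proof}

\begin{thm}\label{thm:zeta}
For real $s$, the series $\zeta_\delta(s)$ converges if and only if $s>\delta$, and $\zeta_\delta(s)\to\infty$ as $s\searrow\delta$. The spectral triple is therefore finitely summable, of dimension $\delta$.
\end{thm}

\begin{proof}
Add Proposition \ref{prop:main} over the vertices. This shows that $\zeta_\delta(\delta s)$ is finite for $s>1$, and that $(s-1)\zeta_\delta(\delta s)\to\sum_vc_v>0$ as $s\searrow1$. Since $w\le1$, the function $\zeta_\delta$ is non-increasing, so it is infinite on $(-\infty,\delta]$.
\end{proof}

\subsection{The Dixmier trace as an integral}

\begin{thm}\label{thm:dixmier}
There is a unique finite Borel measure $\mu_\delta$ on $X$ with $\mu_\delta[\lambda]=2c_\lambda$ for all square paths $\lambda$, and it gives every cylinder positive mass. For every $\tau\in\Upsilon$ and $f\in C(X)$, the operator $\pi_\tau(f)|D|^{-\delta}$ is Connes measurable, and
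\[
\mathcal T\big(\pi_\tau(f)|D|^{-\delta}\big)=\lim_{s\searrow1}\,(s-1)\Tr\big(\pi_\tau(f)|D|^{-\delta s}\big)=\int_Xf\,d\mu_\delta .
\]
\end{thm}

\begin{proof}
Put $T=|D|^{-\delta}$. For square $\lambda$, let $p_\lambda$ be the projection onto the summands of $\mathcal H$ indexed by $\gamma\succeq\lambda$. The nonzero eigenvalues of $p_\lambda T$ are the $a_j$ of Proposition \ref{prop:main}, each taken twice. So $p_\lambda T\in\mathcal M_{1,\infty}$ and $\mathcal T_\omega(p_\lambda T)=2c_\lambda$. In particular $T=\sum_vp_vT\in\mathcal M_{1,\infty}$, and we may define functionals on $C(X)$ by
\[
\phi_\omega(f)=\mathcal T_\omega(\pi_\tau(f)T),\qquad \phi_s(f)=(s-1)\Tr(\pi_\tau(f)T^s)\quad(s>1).
\]
They are positive, because $\pi_\tau(f)$ and $T$ are diagonal in the same basis.

The diagonal projections $\pi_\tau(\chi_{[\lambda]})$ and $p_\lambda$ agree on every summand with $|\gamma|\ge|\lambda|$. Their difference has finite rank, so it affects neither $\phi_\omega$ nor the limit of $\phi_s$. Proposition \ref{prop:main} thus gives
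\begin{equation}\label{eq:cylinders}
\phi_\omega(\chi_{[\lambda]})=2c_\lambda=\lim_{s\searrow1}\phi_s(\chi_{[\lambda]}).
\end{equation}
By the Riesz representation theorem, $\phi_\omega$ is integration against a finite measure $\mu_\delta$. The functions $\chi_{[\lambda]}$ span a dense subspace of $C(X)$, so \eqref{eq:cylinders} determines $\mu_\delta$, independently of $\omega$ and $\tau$. Every cylinder contains a square one and so has positive mass. Finally, the norms $\|\phi_s\|=\phi_s(1)$ stay bounded as $s\searrow1$, so the convergence in \eqref{eq:cylinders} extends to all of $C(X)$.
\end{proof}

\begin{rmk}
Taking $f=1$ shows that $|D|^{-\delta}$ is Connes measurable, with positive trace. Dividing, we see that $\Tr(\pi_\tau(f)|D|^{-s})/\Tr|D|^{-s}$ converges as $s\searrow\delta$. This is the $\zeta$-regularity of $(X,d_\delta)$ in the sense of \cite{PB}.
\end{rmk}

For an irreducible non-negative matrix, the Perron--Frobenius theorem says that an eigenvalue with a positive eigenvector is simple and also has a positive left eigenvector.

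\begin{thm}\label{thm:M}
Suppose that $A$ is irreducible. Then $\mu_\delta=\mathcal T(|D|^{-\delta})\,M$, so the normalization of $\mu_\delta$ is $M$ for every $\delta$. If $\xi$ is a positive row vector with $\xi A=\rho\xi$, then
\[
\mathcal T(|D|^{-\delta})=\frac{2k}{\log\rho}\cdot\frac{\sum_v\xi_vx_v^\delta}{\sum_v\xi_vx_v}.
\]
\end{thm}

\begin{proof}
Since $Ah=\rho h$, we have $h=\kappa x$ for a scalar $\kappa$. Hence $\mu_\delta$ and $(2\kappa/\log\rho)M$ agree on square cylinders, and so they are equal. Their total mass is $\mathcal T(|D|^{-\delta})$.

It remains to find $\kappa$. As $A_i$ commutes with $A$, the vector $\xi A_i$ is a multiple of $\xi$, and pairing with $x$ shows that $\xi A_i=\rho_i\xi$. Write $x^\delta=(x_v^\delta)_v$. Then $g=\sum_{t=0}^{k-1}(\rho_1\cdots\rho_t)^{-1}A_1\cdots A_t\,x^\delta$, and $\xi(1-P)=0$. Therefore $\kappa\,\xi x=\xi h=\xi g=k\,\xi x^\delta$.
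\end{proof}

\begin{example}
For a $2$-graph with one vertex and two edges of each color, $\rho=4$ and $\mathcal T(|D|^{-\delta})=2/\log2$. This agrees with \cite[Example 3.21]{FGJKP}.
\end{example}

A possible way to remove the irreducibility assumption is raised in \cite[Remark 3.27]{FGJKP}. The next example shows that it cannot be removed.

\begin{example}\label{ex:reducible}
Any two commuting matrices with entries in $\N$ are the adjacency matrices of a $2$-graph \cite[Section 6]{KP}. Take
\[
A_1=\begin{pmatrix}0&2&0\\0&0&4\\8&0&0\end{pmatrix},\qquad A_2=A_1^2 .
\]
Hypothesis \ref{hyp} holds, with $x=\frac15(1,2,2)$, $\rho_1=4$ and $\rho_2=16$. Here $A=64I$, so $P=I$ and $h=g=x^\delta+\frac14A_1x^\delta$. With indices taken modulo $3$,
\[
\frac{\mu_\delta[v]}{M[v]}=\frac{2}{\log64}\big(x_v^{\delta-1}+x_{v+1}^{\delta-1}\big).
\]
The values at $v=1$ and $v=2$ differ, so $\mu_\delta$ is not a multiple of $M$ for any $\delta\in(0,1)$.
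\end{example}

\section{Laplace--Beltrami eigenspaces and the wavelet decomposition}
\label{sec:wavelets}

In this section we work in $L^2(X,M)$, with inner product $\langle f,\psi\rangle=\int\bar f\psi\,dM$. We do not assume that $A$ is irreducible. It is convenient to adjoin to $\FB$ a root $\emptyset$ of length $-1$, with $[\emptyset]=X$ and with the vertices as its children.

\subsection{Diagonalizing the Dirichlet forms}

For $\gamma\in\FB\cup\{\emptyset\}$, let
\[
E_\gamma=\spn\Big\{\frac{\chi_{[\gamma']}}{M[\gamma']}-\frac{\chi_{[\gamma'']}}{M[\gamma'']}:\gamma',\gamma''\text{ children of }\gamma\Big\}.
\]
Each function $\chi_{[\gamma']}/M[\gamma']$ has integral $1$. So $E_\gamma$ consists of \emph{the functions that vanish outside $[\gamma]$, are constant on the cylinder of each child of $\gamma$, and have integral zero}. As in \cite{FGJKP}, we write $E_0$ for $E_\emptyset$ and $E_{-1}$ for the constants. For $n\ge-1$, put $U_n=\spn\{\chi_{[\gamma]}:|\gamma|=n\}$, so that $U_{-1}=E_{-1}$.

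\begin{lemma}\label{lem:haar}
For $n\ge-1$ there is an orthogonal decomposition $U_{n+1}=U_n\oplus\bigoplus_{|\gamma|=n}E_\gamma$.
\end{lemma}

\begin{proof}
A function $\psi\in U_{n+1}$ is orthogonal to $U_n$ exactly when it has integral zero over each $[\gamma]$ with $|\gamma|=n$. This says that $\psi\chi_{[\gamma]}\in E_\gamma$ for each such $\gamma$, and these cylinders partition $X$.
\end{proof}

Give each $Y_\eta$ the normalized restriction of $M\times M$, and let $\nu$ be the product measure on $\Upsilon$. For $s\in\R$, the Dirichlet form of \cite{PB} is defined on locally constant functions by
\[
Q_s(f,\psi)=\frac12\int_\Upsilon\Tr\big(|D|^{-s}[D,\pi_\tau(f)]^*[D,\pi_\tau(\psi)]\big)\,d\nu(\tau).
\]
The \emph{Laplace--Beltrami operator} $\Delta_s$ is the self-adjoint operator of the closure of $Q_s$, so that $\langle f,\Delta_s\psi\rangle=Q_s(f,\psi)$. (The opposite sign is used in \cite{JS}.) For $Y\subseteq X^2$, write
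\[
I(Y)=\iint_Y\overline{(f(y)-f(z))}\,(\psi(y)-\psi(z))\,dM(y)\,dM(z).
\]
Substituting \eqref{eq:commutator} into the definition of $Q_s$ gives the finite sum
\begin{equation}\label{eq:jump}
Q_s(f,\psi)=\sum_\eta J_\eta\,I(Y_\eta),\qquad J_\eta=\frac{w(\eta)^{s-2}}{(M\times M)(Y_\eta)}\quad(\eta\in\FB).
\end{equation}
If the root is treated as a path of weight $1$, as in \cite{JS}, the sum acquires a term for $\eta=\emptyset$. To cover both conventions, we include this term with an arbitrary coefficient $J_\emptyset\ge0$.

\begin{prop}\label{prop:eigen}
For every $s\in\R$, the form $Q_s$ is closable and $L^2(X,M)=E_{-1}\oplus\bigoplus_\gamma E_\gamma$. The operator $\Delta_s$ vanishes on $E_{-1}$, and acts on $E_\gamma$ as the scalar
\[
\beta_\gamma=2J_\gamma M[\gamma]+2\sum_{\eta\prec\gamma}J_\eta\big(M[\eta]-M[\eta_\gamma]\big),
\]
where $\eta$ runs over the proper initial segments of $\gamma$, including the root, and $\eta_\gamma$ is the child of $\eta$ with $\eta_\gamma\preceq\gamma$.
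\end{prop}

\begin{proof}
Let $\psi\in E_\gamma$ and let $f$ be locally constant. If $\eta\preceq\gamma$, then $\psi$ is supported in $[\eta]$ and has integral zero. Expanding the product gives
\[
I([\eta]^2)=2M[\eta]\int_{[\eta]}\bar f\psi\,dM-2\int_{[\eta]}\bar f\,dM\int_{[\eta]}\psi\,dM=2M[\eta]\,\langle f,\psi\rangle .
\]
For any other $\eta$, the function $\psi$ is constant on $[\eta]$, so $I([\eta]^2)=0$. By \eqref{eq:Y}, $I(Y_\eta)$ is $I([\eta]^2)$ minus the corresponding terms for the children of $\eta$. Hence \eqref{eq:jump} gives $Q_s(f,\psi)=\beta_\gamma\langle f,\psi\rangle$. Clearly $Q_s(f,1)=0$.

By Lemma \ref{lem:haar}, the spaces $E_{-1}$ and $E_\gamma$ are mutually orthogonal and span the locally constant functions, which are dense. So $Q_s$ is diagonal, with non-negative entries, in an orthonormal basis that spans its domain. Such a form is closable, and its closure is the form of the diagonal operator with the same entries.
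\end{proof}

As in \cite{JS,FGJKP}, we call these spaces the \emph{eigenspaces} of $\Delta_s$, although different paths may give the same eigenvalue. They do not depend on $s$.

\subsection{Recovering the wavelets}

The multiresolution spaces and wavelet spaces of $L^2(X,M)$ are
\[
\mathscr V_n=\spn\{\chi_{[\lambda]}:d(\lambda)=(n,\dots,n)\}=U_{nk},\qquad \mathcal W_n=\mathscr V_{n+1}\cap\mathscr V_n^\perp .
\]
In \cite{FGKP}, the space $\mathcal W_n$ is generated from $\mathcal W_0$ by the operators $S_\lambda$, $|\lambda|=nk$, of a representation of $C^*(\Lambda)$. These are given by $(S_\lambda\psi)(\lambda y)=\rho^{n/2}\psi(y)$, with $S_\lambda\psi=0$ outside $[\lambda]$. We check below that the two descriptions agree.

\begin{thm}\label{thm:wavelets}
For every $s\in\R$, the eigenspaces of $\Delta_s$ refine the wavelet decomposition $L^2(X,M)=\mathscr V_0\oplus\bigoplus_{n\in\N}\mathcal W_n$. Precisely,
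\[
\mathscr V_0=E_{-1}\oplus E_0,\qquad
\mathcal W_n=\bigoplus_{nk\le|\gamma|<(n+1)k}E_\gamma=\bigoplus_{|\lambda|=nk}S_\lambda\mathcal W_0 .
\]
\end{thm}

\begin{proof}
The $E_\gamma$ are eigenspaces by Proposition \ref{prop:eigen}. Lemma \ref{lem:haar} at level $-1$ gives the formula for $\mathscr V_0$. The same lemma at levels $nk,\dots,(n+1)k-1$ gives the first formula for $\mathcal W_n$.

For the second, let $|\lambda|=nk$ and $\eta\in\FB$. If $r(\eta)=s(\lambda)$, then $S_\lambda\chi_{[\eta]}=\rho^{n/2}\chi_{[\lambda\eta]}$, and likewise for the children of $\eta$, so \eqref{eq:scaling} gives $S_\lambda E_\eta=E_{\lambda\eta}$. Otherwise $S_\lambda E_\eta=0$. Each $\gamma$ with $nk\le|\gamma|<(n+1)k$ factors uniquely as $\lambda\eta$ with $|\lambda|=nk$ and $0\le|\eta|<k$, and the formula follows.
\end{proof}

\begin{rmk}
Apart from the formula involving $S_\lambda$, this section uses only that $M$ gives each cylinder positive mass. When $A$ is reducible, the refinement therefore also holds with the normalized Dixmier measure $\mu_\delta/\mu_\delta(X)$ in place of $M$.
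\end{rmk}

\begin{thebibliography}{99}

\bibitem{BK} A.~Bendikov and P.~Krupski, \emph{On the spectrum of the hierarchical Laplacian}, arXiv:1308.4883.

\bibitem{CI} E.~Christensen and C.~Ivan, \emph{Sums of two dimensional spectral triples}, arXiv:math/0601024.

\bibitem{connes} A.~Connes, \emph{Noncommutative geometry}, Academic Press, 1994.

\bibitem{FGJKP} C.~Farsi, E.~Gillaspy, A.~Julien, S.~Kang and J.~Packer, \emph{Spectral triples and wavelets for higher-rank graphs}, arXiv:1803.09304.

\bibitem{FGKP} C.~Farsi, E.~Gillaspy, S.~Kang and J.~Packer, \emph{Separable representations, KMS states, and wavelets for higher-rank graphs}, J. Math. Anal. Appl. \textbf{434} (2016), 241--270.

\bibitem{HKL} J.~Heo, S.~Kang and Y.~Lim, \emph{Dirichlet forms and ultrametric Cantor sets associated to higher-rank graphs}, arXiv:1808.09227.

\bibitem{aHLRS} A.~an Huef, M.~Laca, I.~Raeburn and A.~Sims, \emph{KMS states on the $C^*$-algebra of a higher-rank graph and periodicity in the path space}, J. Funct. Anal. \textbf{268} (2015), 1840--1875.

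\bibitem{JS} A.~Julien and J.~Savinien, \emph{Transverse Laplacians for substitution tilings}, Comm. Math. Phys. \textbf{301} (2011), 285--318.

\bibitem{KS} M.~Kesseb\"ohmer and T.~Samuel, \emph{Spectral metric spaces for Gibbs measures}, J. Funct. Anal. \textbf{265} (2013), 1801--1828.

\bibitem{kigami} J.~Kigami, \emph{Dirichlet forms and associated heat kernels on the Cantor set induced by random walks on trees}, Adv. Math. \textbf{225} (2010), 2674--2730.

\bibitem{kozyrev} S.~V.~Kozyrev, \emph{Wavelet theory as $p$-adic spectral analysis}, Izv. Math. \textbf{66} (2002), 367--376.

\bibitem{KK} S.~V.~Kozyrev and A.~Yu.~Khrennikov, \emph{Pseudodifferential operators on ultrametric spaces and ultrametric wavelets}, Izv. Math. \textbf{69} (2005), 989--1003.

\bibitem{KP} A.~Kumjian and D.~Pask, \emph{Higher rank graph $C^*$-algebras}, New York J. Math. \textbf{6} (2000), 1--20.

\bibitem{PB} J.~Pearson and J.~Bellissard, \emph{Noncommutative Riemannian geometry and diffusion on ultrametric Cantor sets}, J. Noncommut. Geom. \textbf{3} (2009), 447--480.

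\bibitem{sharp} R.~Sharp, \emph{Spectral triples and Gibbs measures for expanding maps on Cantor sets}, arXiv:1009.5887.

\end{thebibliography}

\end{document}
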